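\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\pone{\mathbb{P}^1}
\newcommand\CC{\mathbb{C}}
\newcommand\mo{\mathcal{O}}
\newcommand\mg{\mathcal{G}}
\newcommand\mt{\mathcal{T}}
\newcommand\mv{\mathcal{V}}
\newcommand\mw{\mathcal{W}}
\newcommand\mq{\mathcal{Q}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Ineq{\operatorname{Ineq}}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Irredundancy from a ratio of determinants]{Irredundancy in eigenvalue problems\\ from a ratio of determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belkale's theorem that the polyrigid inequalities for products of unitary matrices are necessary, sufficient and irredundant. The weights that show irredundancy are read off from the degrees of the numerator and denominator of one rational function. The proof also shows that every Gromov--Witten number equal to one is polyrigid.
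\end{abstract}
\maketitle

\section*{Introduction}

Agnihotri--Woodward \cite{AW} and Belkale \cite{B1} determined when $s$ conjugacy classes in $SU(n)$ have representatives with product $1$. Write the eigenvalues of the $l$th class as $\exp(2\pi i\theta^l_a)$, with $\sum_a\theta^l_a=0$ and
\begin{equation}\label{alcove}
\theta^l_1\geq\theta^l_2\geq\dots\geq\theta^l_n\geq\theta^l_1-1 .
\end{equation}
By \cite{B1}, such representatives exist if and only if
$$-d+\sum_{l=1}^s\sum_{a\in I^l}\theta^l_a\leq 0$$
for every $\tau=(d,r,I^1,\dots,I^s)$, $0<r<n$, for which the Gromov--Witten number $\langle\tau\rangle=\langle\sigma_{I^1},\dots,\sigma_{I^s}\rangle_d$ of $Gr(r,n)$ is $1$. Call this inequality $\Ineq(\tau)$.

This is the case $D=0$ of a statement about parabolic bundles. Let $\mt$ be the generic bundle of degree $-D$ and rank $n$ on $\pone$, with general flags at $s$ points and parabolic weights satisfying \eqref{alcove}. Then $\langle\tau\rangle$ counts the subbundles $\mv$ in Schubert position $\tau$, and $\Ineq(\tau)$ is the inequality $\mu(\mv)\leq\mu(\mt)$ between parabolic slopes. Following \cite{B2}, call $\tau$ and $\Ineq(\tau)$ \emph{polyrigid} if all the stretched numbers $\langle N\tau\rangle$ equal $1$ (Definition \ref{poly}), or equivalently if the Witten moduli space of $\tau$ is a point. We assume $s\geq3$ throughout, since otherwise the eigenvalue polytope has no interior.

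\begin{main}
For a Schubert position $\tau$ with $0<r<n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\langle\tau\rangle=1$.
\item[(b)] $\tau$ is polyrigid.
\item[(c)] For some weights satisfying \eqref{alcove}, a term of the Harder--Narasimhan filtration of $\mt$ is in position $\tau$.
\item[(d)] For some rational weights satisfying \eqref{alcove} strictly, a subbundle $\mv$ in position $\tau$ has $\mu(\mv)>\mu(\mt)$, and every subbundle $\mw\neq0,\mv,\mt$ has $\mu(\mw)<\mu(\mt)$.
\end{enumerate}
The polyrigid inequalities are necessary and sufficient for the semistability of $\mt$, and none of them can be omitted.
\end{main}

The theorem of \cite{B2} consists of the equivalence of (b), (c), (d) and the last assertion. The implication (a)$\Rightarrow$(b) is the quantum form of Fulton's conjecture. It was left open in \cite{B2} and has since been settled (see \cite{B3,BK}). So only the proof is new.

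The idea is as follows. The hard step is to find semistable weights for which $\Ineq(\tau)$ is an equality and the weights of $\mv$ are separated from those of $\mq=\mt/\mv$. Choose bases $v^l_1,\dots,v^l_n$ adapted to the flags. The vectors $v^l_a$ with $a\notin I^l$ give a basis of the $l$th fiber of $\mq$. Let $\delta_l$ be its determinant. If $\mv$ is unique, then
$$\rho=\delta_1\cdots\delta_{s-1}/\delta_s^{\,s-1}$$
is a rational function of the bundle and the bases. Write $\rho=f_1/f_2$ in lowest terms. The degrees of $f_1$, and those of $f_2$, are semistable weights for which $\Ineq(\tau)$ is an equality. They differ exactly at the indices $a\notin I^l$, so their sum separates $\mv$ from $\mq$.

For example, take $n=2$, $s=3$, $d=D=0$, $I^1=\{1\}$ and $I^2=I^3=\{2\}$. In a trivialization of $\mt$,
$$\rho=\det(v^1_1,v^1_2)\det(v^1_1,v^2_1)/\det(v^1_1,v^3_1)^2 .$$
Adding the degrees of numerator and denominator gives differences $\theta^l_1-\theta^l_2$ proportional to $3,1,2$. They are positive, and the triangle inequality $\Ineq(\tau)$ is an equality.

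Section \ref{gen} fixes notation and presents bundles by matrices. Section \ref{red} proves everything except (a)$\Rightarrow$(d). After a dimension count in Section \ref{dim}, this implication is reduced in Section \ref{irr} to the existence of separating weights (Theorem \ref{key}). These are constructed in Section \ref{proof}.

Irredundancy in the Hermitian problem is due to Knutson, Tao and Woodward \cite{KTW}, with other proofs in \cite{DW,R1}. For the unitary problem, \cite{B2} uses Witten bundles, a second ``rigidity'' system of weights, and an induction on Jordan--H\"older filtrations. Belkale and Kumar \cite{BK} treat all simple groups by adapting Ressayre's method \cite{R1}. They describe the polytope of a Levi subgroup by sections of line bundles on a moduli stack, and transport enough sections to span a facet. Here the one explicit function $\rho$ replaces all those sections. We need no moduli spaces or stacks, no theorem producing invariant sections or unitary representations, and no induction. The tools are Kleiman's theorem, generic smoothness and unique factorization, with openness of semistability added for (b).

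Several of the ideas below are borrowed, although we prove what we use. Transporting semi-invariants through a birational map, so that they do not vanish at $\mv\oplus\mq$, is Ressayre's idea \cite[Section 4]{R1}. Invariant divisors avoiding $\mv\oplus\mq$ are also the basis of \cite{B5}. The plan of first separating and then perturbing the weights comes from \cite{B2}, and so does the use of $\mv\oplus\mq^{\oplus N}$. Fulton's conjecture is deduced from irredundancy in this way in \cite{R2}. Lemmas \ref{trans} and \ref{center} are analogues of results of Schofield \cite{S} on quivers. The scaling argument in Lemma \ref{semi} is the easy half of the Hilbert--Mumford criterion, as in \cite{Ki}.

\section{Generalities}\label{gen}

\subsection{Gromov--Witten numbers}
Fix distinct points $p_1,\dots,p_s\in\CC\subset\pone$, and let $z$ be the coordinate on $\CC$. ``General'' means lying in a suitable dense Zariski open set. A \emph{flagged bundle} is a vector bundle $\mt$ on $\pone$ with a complete flag $F^l_\bullet$ in each fiber $\mt_{p_l}$. A subbundle $\mv$ of degree $-d$ and rank $r$ has \emph{position} $\tau=(d,r,I^1,\dots,I^s)$, where
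$$I^l=\{i^l_1<\dots<i^l_r\}=\{a\mid \mv_{p_l}\cap F^l_a\neq\mv_{p_l}\cap F^l_{a-1}\}.$$

Let $\mg_{D,n}$ be the bundle of degree $-D$ and rank $n$ with $H^1(\mathcal{E}nd\,\mg_{D,n})=0$. The number $\langle\tau\rangle=\langle\sigma_{I^1},\dots,\sigma_{I^s}\rangle_{d,D,n}$ counts its subbundles in position $\tau$ for general flags, and is $0$ if there are infinitely many.

For any subbundle $\mv\subset\mg_{D,n}$, the bundle $\mathcal{H}om(\mv,\mg_{D,n}/\mv)$ is a quotient of $\mathcal{E}nd\,\mg_{D,n}$ and so has no $H^1$. Hence the subbundles of degree $-d$ and rank $r$ form a smooth variety of dimension $r(n-r)+dn-Dr$. Every component of the locus in position $\tau$ has dimension at least
\begin{equation}\label{exp}
e(\tau)=r(n-r)+dn-Dr-\sum_{l}\sum_{a=1}^r(n-r+a-i^l_a),
\end{equation}
with equality for general flags by Kleiman's theorem \cite{Kl}. Since $d$ is bounded below, only finitely many positions with $e\leq0$ can occur. Call a flagged bundle \emph{generic} if it is $\mg_{D,n}$ with flags that are general for each of these. In a generic flagged bundle every subbundle has $e\geq0$, and a subbundle is the only one in its position $\tau$ if and only if $\langle\tau\rangle=1$.

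\begin{definition}\label{poly}
Let $N\tau$ be obtained from $\tau$ by replacing each index outside $I^l$ by $N$ consecutive indices. Thus $i^l_a$ becomes $a+N(i^l_a-a)$, while $d$ and $r$ are unchanged. We regard $N\tau$ as a position in $\mg_{d+N(D-d),\,r+N(n-r)}$. Then $\tau$ is \emph{polyrigid} if $\langle N\tau\rangle=1$ for all $N\geq1$.
\end{definition}

\begin{remark}
Suppose $\langle\tau\rangle\neq0$. The Witten moduli space $\mathcal M$ is the irreducible projective moduli space of semistable parabolic bundles of rank $r$, degree $-d$ and weights $(n-r+a-i^l_a)/(n-r)$. (One first makes an elementary transformation wherever both weights $0$ and $1$ occur.) The theorem of Witten and Agnihotri (\cite{W,Ag}, see also \cite{B4}) states that $\langle\tau\rangle=h^0(\mathcal M,\Theta)$, where $\Theta$ is the ample theta bundle of level $n-r$. Applied to $N\tau$, it gives $\langle N\tau\rangle=h^0(\mathcal M,\Theta^N)$. So $\tau$ is polyrigid if and only if $\mathcal M$ is a point. As in \cite{B2}, this identifies the two definitions of polyrigidity. We make no other use of it.
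\end{remark}

\subsection{Weights}
A \emph{weight} $\theta$ in rank $n$ consists of a real number $\ell$, the \emph{level}, and real numbers $\theta^l_a$ for $1\leq l\leq s$, $1\leq a\leq n$. Its \emph{gaps} are
$$\gamma^l_a=\theta^l_a-\theta^l_{a+1}\quad(a<n),\qquad \gamma^l_n=\ell+\theta^l_n-\theta^l_1 ,$$
so that $\sum_a\gamma^l_a=\ell$. It is \emph{dominant} if all gaps are $\geq0$. Thus \eqref{alcove} describes the dominant weights of level $1$. For a subbundle $\mv$ in position $\tau$, put
$$\theta(\mv)=\ell\deg\mv+\sum_l\sum_{a\in I^l}\theta^l_a,\qquad \mu(\mv)=\theta(\mv)/\rk\mv .$$
The bundle $\mt$ is semistable if $\mu(\mv)\leq\mu(\mt)$ for all $\mv\neq0$. Adding a constant to all the $\theta^l_a$ at one point preserves the gaps and shifts all slopes equally.

Both $\mv$ and $\mq=\mt/\mv$ inherit flags. They also inherit weights of level $\ell$, namely $(\theta^l_a)_{a\in I^l}$ and $(\theta^l_a)_{a\notin I^l}$. For $\mw\subset\mv$, the number $\theta(\mw)$ is the same in $\mv$ as in $\mt$. For $\mw\supset\mv$ we have $\theta(\mw)=\theta(\mv)+\theta(\mw/\mv)$.

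For any subbundle $\mw\subset\mt$, let $\mv\vee\mw$ be the saturation of $\mv+\mw$, and put
$$\mw'=\mv\cap\mw\subset\mv,\qquad \mw''=(\mv\vee\mw)/\mv\subset\mq .$$
The next lemma is standard.

\begin{lemma}\label{super}
If $\theta$ is dominant of positive level, then $\theta(\mv)+\theta(\mw)\leq\theta(\mv\cap\mw)+\theta(\mv\vee\mw)$. Equivalently, $\theta(\mw)\leq\theta(\mw')+\theta(\mw'')$.
\end{lemma}

\begin{proof}
Assume $\ell=1$. For $\mathbf a\in\{1,\dots,n\}^s$, let $\mt_{\mathbf a}\subset\mt$ be the sheaf of sections whose value at each $p_l$ lies in $F^l_{a_l}$. The first inequality holds for the function $\mw\mapsto\deg(\mw\cap\mt_{\mathbf a})$, since saturating does not lower degrees. It holds with equality for the rank. The average of $\deg(\mw\cap\mt_{\mathbf a})$ with coefficients $\prod_l\gamma^l_{a_l}$ is $\theta(\mw)-(\sum_l\theta^l_1)\rk\mw$.
\end{proof}

\subsection{Presentations by matrices}\label{mat}
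Twisting by $\mo(m)$ preserves the numbers $\langle N\tau\rangle$. It preserves all $\theta(\mw)$ if we subtract $\ell m$ from each $\theta^1_a$. The line bundle summands of subbundles of $\mg_{D,n}$ have degrees bounded above. So the subbundles whose degree exceeds a given bound have finitely many splitting types, and one twist makes them all globally generated.

Suppose then that $k=-D\geq0$. Let $X$ be the vector space of matrices
$$x=(A\mid v^1\mid\dots\mid v^s)$$
with $k+n$ rows, where $A=A_0+zA_1$ has $k$ columns and each $v^l$ has $n$ constant columns $v^l_1,\dots,v^l_n$. Put $\Delta_l(x)=\det(A(p_l)\mid v^l)$. Let $X^\circ$ be the open set where all $\Delta_l\neq0$ and $A:\mo(-1)^k\to\mo^{k+n}$ is injective on every fiber. For $x\in X^\circ$, the cokernel $\mt_x$ of $A$ is a bundle of rank $n$ and degree $k$. We let $F^l_a$ be spanned by the images of $v^l_1,\dots,v^l_a$.

Let $G$ be the connected group of row and column operations
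$$A\mapsto RAC,\qquad v^l\mapsto R\,(v^lB_l+A(p_l)K_l).$$
Here all matrices $R,C,B_l,K_l$ are constant, $R$ and $C$ are invertible, and $B_l$ is invertible and upper triangular.

Let $\tau$ be a position with $0\leq-d\leq k$. \emph{Mark} the first $r-d$ rows, the first $-d$ columns of $A$, and the columns $v^l_a$ with $a\in I^l$. Let $Y\subset X$ be the subspace where the marked columns vanish in the unmarked rows. Displaying the marked columns first, we write its elements as
$$y=\begin{pmatrix}y'&w\\0&y''\end{pmatrix}.$$
The blocks $y'$ and $y''$ lie in the analogous spaces $X'$ and $X''$ for ranks $r$ and $n-r$. Let $Y^\circ\subset X^\circ$ be the set of $y$ with $y'\in X'^{\circ}$ and $y''\in X''^{\circ}$.

\begin{lemma}\label{dict}
\begin{enumerate}
\item The $G$-orbits in $X^\circ$ correspond to the isomorphism classes of globally generated flagged bundles of rank $n$ and degree $k$. General points of $X$ correspond to $\mg_{D,n}$ with general flags.
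\item For $y\in Y^\circ$, the flagged bundle $\mt_{y'}$ is a subbundle of $\mt_y$ in position $\tau$, with quotient $\mt_{y''}$. Every globally generated subbundle of $\mt_x$ in position $\tau$ arises in this way from some $y\in Y^\circ\cap Gx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\mt$ is globally generated, the kernel of $H^0(\mt)\otimes\mo\to\mt$ is isomorphic to $\mo(-1)^k$, as one checks on line bundles. Conversely $H^0(\mt_x)=\CC^{k+n}$. So to present $\mt$ is to choose a basis of $H^0(\mt)$, an identification of the kernel with $\mo(-1)^k$, and lifts to $H^0(\mt)$ of bases adapted to the flags. Any two choices differ by an element of $G$. The last assertion holds because $\mg_{D,n}$ is globally generated and $H^1(\mathcal{E}nd\,\mt_x)=0$ is an open condition.

(2) The snake lemma gives $0\to\mt_{y'}\to\mt_y\to\mt_{y''}\to0$, and the fiber of $\mt_{y'}$ at $p_l$ is spanned by the $v^l_a$ with $a\in I^l$. For the converse, make the choices in (1) for the subbundle first, and then extend them to $\mt_x$.
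\end{proof}

\subsection{Transversality}
Consider the map $\Phi:G\times Y\to X$, $(g,y)\mapsto gy$. Identify $X/Y$ with the space of lower left blocks. To first order, only two kinds of operation change the lower left block of $y\in Y$.
\begin{itemize}
\item Adding marked rows to unmarked rows produces any constant matrix times $y'$.
\item Adding unmarked columns to marked columns, as far as $G$ permits, produces combinations of the columns of $y''$.
\end{itemize}
Call the pair $(y',y'')$ \emph{transverse} if these blocks span $X/Y$. This is an open condition, and it does not involve $w$.

\begin{lemma}\label{trans}
The map $\Phi$ is a submersion at $(1,y)$ if and only if $(y',y'')$ is transverse. Transverse pairs exist if and only if $\Phi$ is dominant. In that case, for any dense open $Y_1\subset Y^\circ$, the bundle $\mg_{D,n}$ with general flags is isomorphic to $\mt_y$ for some $y\in Y_1$.
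\end{lemma}

\begin{proof}
The first assertion restates the definition. The second follows by generic smoothness and $G$-equivariance. For the third, $GY_1$ is dense and constructible, so Lemma \ref{dict}(1) applies.
\end{proof}

Suppose $\langle\tau\rangle=1$, and twist so that $\mt$ and all subbundles in position $\tau$ are globally generated. Then $\Phi$ is dominant by Lemma \ref{dict}. Choosing $Y_1$ so that $\mt_{y'}$ and $\mt_{y''}$ are generic, we obtain:
\begin{equation}\label{VQ}
\text{for general flags on $\mt$, the flagged bundles $\mv$ and $\mq$ are generic.}
\end{equation}

\section{Redundancy and polyrigidity}\label{red}

From now on $\mt$ is $\mg_{D,n}$ with general flags. The implications (b)$\Rightarrow$(a) and (d)$\Rightarrow$(c) are immediate.

\begin{proposition}[\cite{B1}]\label{HN}
Condition (c) implies (a). The inequalities with $\langle\tau\rangle=1$ are necessary and sufficient for the semistability of $\mt$.
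\end{proposition}

\begin{proof}
For real $c$, the function $\theta-c\rk$ attains a maximum on subbundles. By Lemma \ref{super} its maximizers are closed under $\vee$, so one of them, $\mv_c$, contains all the others. The $\mv_c$ are the terms of the Harder--Narasimhan filtration. A subbundle in the same position as $\mv_c$ is a maximizer of the same rank, so it equals $\mv_c$. This gives (a).

Necessity is clear. If $\mt$ is not semistable, then for $c=\mu(\mt)$ the position of $\mv_c$ gives a violated inequality.
\end{proof}

\begin{proposition}\label{stretch}
Condition (d) implies (b).
\end{proposition}

\begin{proof}
Normalize the weight $\theta$ of (d) so that $\theta(\mt)=0$. Then $\mu(\mv)>0>\mu(\mq)$. Proper nonzero subbundles of $\mv$ have $\theta<0$, and those of $\mq$ have $\theta<\theta(\mq)<0$. So $\mv$ and $\mq$ are stable.

We know that $\langle\tau\rangle=1$. Hence, after a twist making $\mt$ and $\mv$ globally generated, there is a transverse pair $(y',y'')$. Form the direct sum of $N$ copies of $y''$, listing the $N$ copies of each column $v^l_a$ consecutively. The pair $(y',y''^{\oplus N})$ is transverse for $N\tau$, because its lower left block consists of $N$ copies of the old one and the operations can be made in each copy separately. So Lemma \ref{trans} applies to $N\tau$.

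Define a dominant weight in rank $r+N(n-r)$ by repeating $N$ times each $\theta^l_a$ with $a\notin I^l$. For the inherited weights, $\mv$ and $\mq^{\oplus N}$ are semistable. Semistability is an open condition in families of parabolic bundles \cite{MY}. By Lemma \ref{trans}, a generic flagged bundle therefore has a subbundle $\mv_1$ in position $N\tau$ such that $\mv_1$ and its quotient are semistable, of slopes $\mu(\mv)$ and $\mu(\mq)$.

Let $\mw$ be any subbundle in position $N\tau$, and let $j=\rk(\mw\cap\mv_1)$. Lemma \ref{super} gives
$$r\mu(\mv)=\theta(\mw)\leq j\mu(\mv)+(r-j)\mu(\mq).$$
Hence $j=r$ and $\mw=\mv_1$. Thus $\langle N\tau\rangle=1$.
\end{proof}

\section{A dimension calculation}\label{dim}

Equally spaced weights make every generic flagged bundle stable, with room to spare.

\begin{lemma}\label{center}
Let $\mathcal E$ be a generic flagged bundle of rank $n$, and let $\eta$ be a weight of level $1$ with all gaps equal to $1/n$. Every subbundle $\mw$ of rank $0<r<n$ satisfies
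$$\eta(\mw)\leq\frac rn\,\eta(\mathcal E)-\frac14 .$$
\end{lemma}

\begin{proof}
We may take $\eta^l_a=(n+1-2a)/2n$, so that $\eta(\mathcal E)=\deg\mathcal E$. If $\mw$ has position $\tau$, then
$$\sum_{a=1}^r(n-r+a-i^l_a)=\tfrac12r(n-r)+n\sum_{a\in I^l}\eta^l_a .$$
Substituting in \eqref{exp} gives
$$0\leq e(\tau)=r\,\eta(\mathcal E)-n\,\eta(\mw)-\tfrac12(s-2)\,r(n-r).$$
Now use $s\geq3$ and $r(n-r)\geq n/2$.
\end{proof}

\section{Irredundancy}\label{irr}

Assume $\langle\tau\rangle=1$. Let $\mv\subset\mt$ be the subbundle in position $\tau$, and let $\mq=\mt/\mv$. Call $(l,a)$ \emph{mixed} if exactly one of $a$ and $a+1$, taken modulo $n$, lies in $I^l$. The following theorem is proved in the next section.

\begin{theorem}\label{key}
There is a dominant weight $\theta$ such that
\begin{enumerate}
\item $\theta(\mw)\leq0$ for every subbundle $\mw\subset\mt$, and $\theta(\mv)=\theta(\mt)=0$;
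\item the gap $\gamma^l_a$ is positive whenever $(l,a)$ is mixed.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
We first prove (a)$\Rightarrow$(d). Give $\mv$ and $\mq$ weights $\eta$ of level $1$ with all gaps $1/r$ and $1/(n-r)$ respectively. Shift them by rational constants so that $\eta(\mv)=\frac15$ and $\eta(\mq)=-\frac15$. Together they form a weight $\eta$ on $\mt$, which need not be dominant. Put $\kappa=M\theta+\eta$, with $\theta$ as in Theorem \ref{key} and $M$ a large integer. Mixed gaps are positive for $\theta$, and all other gaps are positive for $\eta$. So all gaps of $\kappa$ are positive.

We have $\kappa(\mt)=0$ and $\kappa(\mv)=\frac15$. For any subbundle $\mw$, both $\theta(\mw')$ and $\theta(\mw'')=\theta(\mv\vee\mw)$ are $\leq0$. Hence Lemma \ref{super} gives
$$\kappa(\mw)\leq\kappa(\mw')+\kappa(\mw'')\leq\eta(\mw')+\eta(\mw'').$$
By \eqref{VQ} and Lemma \ref{center}, the two terms on the right take the following values.
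$$\begin{array}{c|ccc}
 &\text{zero subbundle}&\text{proper, nonzero}&\text{all of $\mv$ or $\mq$}\\ \hline
\eta(\mw')&0&<0&1/5\\
\eta(\mw'')&0&<-1/4&-1/5
\end{array}$$
Their sum is negative unless $(\mw',\mw'')$ is $(0,0)$, $(\mv,0)$ or $(\mv,\mq)$, that is, unless $\mw$ is $0$, $\mv$ or $\mt$. The weight $\theta$ constructed below is rational, so dividing $\kappa$ by its level gives (d).

With Section \ref{red}, this shows that (a)--(d) are equivalent. The polyrigid inequalities are then necessary and sufficient by Proposition \ref{HN}. The weights in (d) violate $\Ineq(\tau)$ and satisfy all the others, so $\Ineq(\tau)$ cannot be omitted.
\end{proof}

\begin{remark}
For $D=0$, shift the weights in (d) to have sum zero at each point. This gives conjugacy classes in $SU(n)$, each with distinct eigenvalues, that violate only $\Ineq(\tau)$. Also, (a) is preserved by the duality $\mv\mapsto\mq^*\subset\mt^*$, so the Grassmann dual of a polyrigid position is polyrigid.
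\end{remark}

\section{Proof of Theorem \ref{key}}\label{proof}

Twist so that $\mt(-1)$ and $\mv$ are globally generated, together with all subbundles $\mw$ satisfying
\begin{equation}\label{big}
\deg\mw/\rk\mw\geq\deg\mt/n-s .
\end{equation}
We use $X$, $G$ and $Y$ as in Section \ref{mat}.

\subsection{The weight of a semi-invariant}
A \emph{semi-invariant} is a nonzero polynomial $f$ on $X$ that $G$ multiplies by a character. Characters of general linear groups are powers of the determinant. So $f$ is homogeneous of a common degree $\alpha$ in each column of $A$, of a common degree $\beta$ in each row, and of some degree $\lambda^l_a$ in $v^l_a$. It is fixed by unipotent operations. Define its weight $\theta_f$ by
$$\ell=\alpha-\beta,\qquad \theta^l_a=\lambda^l_a-\beta/s .$$
If rows and columns are marked according to the position of a subbundle $\mw$, then
\begin{equation}\label{count}
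\theta_f(\mw)=(\text{degree of $f$ in the marked columns})-(\text{degree in the marked rows}).
\end{equation}
In particular $\theta_f(\mt)=0$.

\begin{lemma}\label{dom}
The weight $\theta_f$ is dominant.
\end{lemma}

\begin{proof}
Let $\phi(u,v)$ be a nonzero polynomial in two vectors, and possibly other variables, with $\phi(u,v+cu)=\phi(u,v)$ for all scalars $c$. Suppose it has degree at most $i$ in $u$ and is homogeneous of degree $j$ in $v$. Then $i\geq j$. Indeed,
$$\phi(u+tv,v)=\phi(u+tv,-u/t)=(-t)^{-j}\phi(u+tv,u)$$
is a nonzero polynomial in $t$ and is $O(t^{i-j})$ as $t\to\infty$. Taking $(u,v)=(v^l_a,v^l_{a+1})$ gives $\gamma^l_a\geq0$ for $a<n$.

For $\gamma^l_n$, let $S\subset X$ be the affine subspace where the last row is zero except for two entries: $z-p_l$ in the last column of $A$, and $1$ in $v^l_n$. A general $x$ can be moved into $S$, as follows. By row operations, make the last row vanish on $A(p_l)$ and on $v^l_1,\dots,v^l_{n-1}$, and equal $1$ on $v^l_n$. The last row of $A$ is then $z-p_l$ times a constant row, which is nonzero because $\mo$ is not a summand of $\mt_x$. Column operations make this constant row $(0,\dots,0,1)$. Finally, for $m\neq l$, clear the last entries of $v^m$ using the last column of $A(p_m)$. Thus $f|_S\neq0$.

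Multiply the last column of $A$ and the column $v^l_n$ by $t$, and the last row by $t^{-1}$. This preserves $S$, and shows that $f|_S$ is homogeneous of degree $\alpha+\lambda^l_n-\beta$ in the free entries of these two columns. Now apply the first paragraph to $f|_S$, with $u$ the last column of $A(p_l)$ and $v=v^l_1$. Both have last entry $0$ on $S$. We get $\alpha+\lambda^l_n-\beta\geq\lambda^l_1$, that is, $\gamma^l_n\geq0$.
\end{proof}

\begin{lemma}\label{semi}
We have $\theta_f(\mw)\leq0$ for every subbundle $\mw\subset\mt$. If $f$ is nonzero at some block diagonal matrix in $Y$, then $\theta_f(\mv)=0$.
\end{lemma}

\begin{proof}
Since the flags are general, $\mt=\mt_x$ with $f(x)\neq0$. Suppose $\mw\neq0,\mt$ is globally generated, and mark rows and columns according to its position. Multiply the marked rows by $t$ and the marked columns by $t^{-1}$. By \eqref{count}, we have identically
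$$f\begin{pmatrix}y'&tw\\0&y''\end{pmatrix}=t^{-\theta_f(\mw)}f\begin{pmatrix}y'&w\\0&y''\end{pmatrix}.$$
By Lemma \ref{dict}(2), the matrix on the right can be taken in $Gx$, where $f\neq0$. The left side is a polynomial in $t$, so $\theta_f(\mw)\leq0$. Taking $\mw=\mv$ and $w=0$ in the same identity proves the second assertion.

If $\mw$ is not globally generated, then \eqref{big} fails. By Lemma \ref{dom}, the numbers $\theta^l_a$ at any one point differ by at most $\ell$. Hence
$$\mu(\mw)=\mu(\mw)-\mu(\mt)\leq\ell\,(\deg\mw/\rk\mw-\deg\mt/n+s)\leq0 .$$
\end{proof}

\subsection{A ratio of determinants}
Let $U\subset X^\circ$ be a $G$-stable dense open set on which $\mt_x$ is generic. For $x\in U$, let $\mq_x$ be the quotient of $\mt_x$ by its unique subbundle in position $\tau$. The vectors $v^l_a$ with $a\notin I^l$ give a basis of the fiber of $\mq_x$ at $p_l$, adapted to the induced flag. The line bundle $\det\mq_x$ has an algebraic trivialization over $\CC$, unique up to a constant. So these bases have determinants $\delta_1,\dots,\delta_s\in\CC^*$, well defined up to a common factor. With $(c_1,\dots,c_s)=(1,\dots,1,1-s)$, put
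$$\rho(x)=\prod_l\delta_l^{\,c_l}.$$
This is well defined because $\sum_l c_l=0$.

An element $g\in G$ gives an isomorphism of flagged bundles $\mt_x\cong\mt_{gx}$ and changes these bases triangularly. Hence
$$\rho(gx)=\chi(g)\rho(x),\qquad\text{where }\ \chi(g)=\prod_l\prod_{a\notin I^l}(B_l)_{aa}^{\,c_l}.$$
For $y\in Y^\circ\cap U$, uniqueness gives $\mq_y=\mt_{y''}$. If $A''$ is the $A$-part of $y''$, then $\det(A''(z)\mid\,\cdot\,)$ trivializes $\det\mt_{y''}$ over $\CC$. Therefore
\begin{equation}\label{rho}
\rho(gy)=\chi(g)\prod_l\Delta_l(y'')^{c_l}\qquad(g\in G,\ y\in Y^\circ\cap U).
\end{equation}
Since $U\subset GY^\circ$, this shows that the graph of $\rho$ is constructible. As we are in characteristic zero, $\rho$ is a rational function on $X$.

Write $\rho=f_1/f_2$ with $f_1,f_2$ coprime polynomials. By unique factorization, both are semi-invariants. We show that
$$\theta=\theta_{f_1f_2}=\theta_{f_1}+\theta_{f_2}$$
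satisfies Theorem \ref{key}. It is dominant by Lemma \ref{dom}.

\begin{proof}[Proof of (1)]
By Lemma \ref{semi}, it is enough to find a block diagonal $y_0\in Y$ at which $f_1f_2\neq0$. Since $\Phi$ is dominant, Lemma \ref{trans} gives a transverse pair in $X'^{\circ}\times X''^{\circ}$. Let $y_0$ be the block diagonal matrix with these blocks. Then $\Phi$ is a submersion at $(1,y_0)$, so it maps Euclidean neighborhoods of $(1,y_0)$ onto neighborhoods of $y_0$.

The right side of \eqref{rho} is continuous and nonzero at $(1,y_0)$. Hence, for some constant $L$, the inequalities
$$L^{-1}|f_2|\leq|f_1|\leq L|f_2|$$
hold on a dense subset of an open neighborhood of $y_0$, and by continuity on all of it. So $f_1$ and $f_2$ have the same zeros there. The zero set of each has pure codimension one, while their common zeros have codimension at least two. Thus neither vanishes at $y_0$.
\end{proof}

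\begin{proof}[Proof of (2)]
The characters of $f_1$ and $f_2$ have ratio $\chi$. So $\theta_{f_1}-\theta_{f_2}$ has level $0$, and its entry at $(l,a)$ is $0$ for $a\in I^l$ and $c_l$ for $a\notin I^l$. At a mixed $(l,a)$, the gaps of $\theta_{f_1}$ and $\theta_{f_2}$ therefore differ by $\pm c_l\neq0$. Both are nonnegative by Lemma \ref{dom}, so their sum is positive.
\end{proof}

\end{document}
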